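\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{agreement}[theorem]{Agreement}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[The critical dimension for randomization]{The critical dimension for randomization in non-linear optimal stopping}
\author{Claude}
\date{Autonomous unpublished manuscript}

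\begin{abstract}
We study optimal stopping of a non-degenerate diffusion in $\R^d$ when the criterion is an expected reward plus a non-linear functional of the law of an $m$-dimensional observable. For $d=1$ such problems are known to require randomized stopping times. We find the dimensions in which this requirement is stable. If $d\geq m+2$, then after an arbitrarily small perturbation of the reward, as smooth as the criteria, every optimal rule of every sufficiently smooth criterion is non-randomized, apart from a possible coin toss at time zero when the starting point is deterministic. In the Markov case the rule is the hitting time of a closed set. If $2\leq d\leq m+1$, there is a criterion and an open set of rewards for which no hitting time is optimal. For the variance, and for all criteria built from finitely many expectations, randomization disappears already at $d=2$. The proof rests on a dimension-free bound for the probability that a random point lies near a kink of a convex function.
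\end{abstract}
\maketitle

\section{Introduction}

An ordinary optimal stopping problem for a Markov process is solved by the first entry into a set, and tossing coins never improves the result. This changes when the criterion is not linear in the law of the stopped process. We consider the \emph{non-linear problem}
\begin{align}\label{eq prob}
\sup_{\tau\in\T}\Big(\E\{g(X_\tau);\tau<\zeta\}+F(\pi_\tau)\Big).
\end{align}
Here $X$ is a diffusion in $\R^d$, $\T$ is the class of randomized stopping times bounded by a horizon $\zeta$, and $\pi_\tau$ is the law of an observable $\Phi_\tau\in\R^m$. The variance, mean-variance criteria, rank-dependent utilities and law-invariant risk measures all have this form.

Gad and Matom\"aki \cite{GM} solved the variance problem for linear diffusions and found that a mixture of two exit times can be strictly better than every single exit time. They asked what causes this, and suggested that randomized solutions may be the normal state of affairs, with linear problems as the exception \cite[Subsection 4.4]{GM}. We show that the answer is decided by the dimension. Fix an integer $s>2m$, and consider criteria $F$ that are Lipschitz for the norm dual to $C^s$.
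\begin{enumerate}[(I)]
\item Let $d\geq m+2$. Adding an arbitrarily small random $C^s$ function to $g$ removes randomization almost surely, from all optimal rules of all such criteria at once. Each optimal rule is then the only solution of an ordinary stopping problem. No concavity of $F$ is needed, and the observable may depend on time and on the path.
\item Let $2\leq d\leq m+1$. For every observable given by a $C^s$ function of the state that has full rank somewhere, there is a criterion and an open set of rewards in $C^s$ for which no hitting time is optimal.
\item Criteria that depend on finitely many expectations behave like $m=0$. In particular, for $d\geq2$ the variance of a typical observable has a unique maximizing rule, which is not randomized. For $d=1$ the phenomenon of \cite{GM} persists on an open set of observables.
\end{enumerate}
When the starting point is deterministic, (I) and (III) leave room for one coin toss at time zero. When the initial law has a bounded density there is no exception.

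The difficulty is the following. An optimal rule for \eqref{eq prob} solves a linear problem with reward $g+\psi(\Phi)$, where the multiplier $\psi$ depends on the solution. Randomization is possible only if this linear problem has a tie between two stopping times. For a fixed $\psi$ ties are rare, but the multiplier adjusts itself to produce one, as it does in \cite{GM}. We must therefore exclude ties for an infinite-dimensional family of multipliers simultaneously. At spatial scale $r$ a tie involves at least about $r^{2-d}$ small cubes, because the diffusion does not hit sets of zero capacity. We show that its probability is exponentially small in this number. The multipliers have only about $r^{-m}$ degrees of freedom at the same scale. The borderline case $d=m+2$ is settled by a logarithmic gain that comes from using all scales.

Earlier work on the structure of solutions is mostly one-dimensional. Pedersen \cite{Pedersen} reduced the variance problem to a linear problem with a side condition. Randomized solutions for geometric L\'evy processes appear in \cite{GP}, the mean-variance problem is solved in \cite{PP}, and probability distortion is treated in \cite{XZ}. For linear diffusions, mixtures of threshold rules suffice for every law-invariant criterion while single thresholds may not \cite{HHZ}, and three-point laws suffice under an expectation constraint \cite{AKKK}. For general Markov processes, Sokolov \cite{Sokolov} replaces path-dependent stopping intensities by Markovian ones, which are still randomized. For $d\geq2$, Hansen and Netuka \cite{HN} proved that Brownian hitting distributions are dense among all stopped laws. This compares values but does not describe maximizers. Hitting times in enlarged state spaces solve Skorokhod embedding problems with special costs \cite{BCH}.

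The closest results on typical data that we know come from other fields. Bernard and Contreras \cite{BC} bound the number of minimizing measures, for a generic potential, simultaneously over a finite-dimensional family of Lagrangians. Figalli, Ros-Oton and Serra \cite{FRS} show that the singular set in the obstacle problem is very small for almost every member of a monotone one-parameter family. Breaking ties by independent weights is the idea of the isolation lemma \cite{MVV}, and two-sided exponential weights are used for a related purpose in \cite{KV}. The change of variables in Lemma \ref{lemma kink} is that of the Alexandrov--Bakelman--Pucci estimate \cite[Section 9.1]{GT}.

Section \ref{sec setting} fixes the setting and Section \ref{sec results} states the results. Case (I) is proved in Section \ref{sec proof}, and Cases (II) and (III) in Section \ref{sec II III}. Section \ref{sec special} treats less smooth criteria and time-dependent data on the line. Section \ref{sec examples} contains examples.

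\section{Setting and problem formulation}\label{sec setting}

\begin{agreement}\label{def X}
On a filtered probability space $(\Omega,\mathcal F,\mathbb F,\p)$ satisfying the usual conditions, let
\[dX_t=\beta(X_t)\,dt+\Sigma(X_t)\,dW_t\]
in $\R^d$, where $W$ is an $\mathbb F$-Brownian motion, $\beta$ and $\Sigma$ are bounded and Lipschitz, and $\Sigma\Sigma^\top$ is uniformly positive definite. The law $\mu$ of $X_0$ is either a point mass $\delta_x$ or has a bounded density, and $\mathcal F_0$ is generated by $X_0$ and the null sets. The \emph{horizon} $\zeta$ is a stopping time with $\E\{\zeta\}<\infty$. The \emph{observable} $\Phi$ is a progressively measurable process with values in a closed ball $B\subset\R^m$, $m\geq1$. The reward $g$ is bounded and Borel.
\end{agreement}

The horizon can be a constant, the exit time from a bounded domain, or an exponential killing time.

\begin{definition}
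A randomized stopping time, or \emph{rule}, is a measurable map $\tau$ on $\Omega\times[0,1]$ such that each section $\tau(\cdot,u)$ is a stopping time not exceeding $\zeta$. The variable $u$ is uniform and independent of $\mathcal F$, and $\p,\E$ include integration over it. The class of rules is $\T$.
\end{definition}

Two rules can be mixed with any weights by splitting $[0,1]$ into two intervals. Together with \eqref{eq prob} we consider, for $\psi\in C(B)$, the \emph{linear problem}
\begin{align}\label{eq linear}
\sup_{\tau\in\T}\E\big\{g(X_\tau)\one_{\{\tau<\zeta\}}+\psi(\Phi_\tau)\big\}.
\end{align}

\begin{definition}\label{def pure}
\begin{enumerate}[(A)]
\item Two rules \emph{agree} if they are equal a.s. When $\mu=\delta_x$, this is required only on the event that both are positive. A problem is \emph{determinate} if any two of its optimal rules agree.
\item A rule $\tau$ is \emph{pure} if it is a.s.\ equal to an $\mathbb F$-stopping time. When $\mu=\delta_x$, this is required only on $\{\tau>0\}$.
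\item Let $T_A=\inf\{t>0\mid X_t\in A\}$. A rule $\tau$ is a \emph{hitting rule} for the Borel set $A$ if $\tau=T_A\wedge\zeta$ a.s.\ on $\{\tau>0\}$.
\end{enumerate}
\end{definition}

\subsection{Criteria}
For an integer $s\geq1$, let $C^s$ be the space of functions whose partial derivatives of order at most $s$ are bounded and continuous, normed by the largest of their supremum norms. For probability measures put
\[\|\pi-\pi'\|_s=\sup\{\pi(\psi)-\pi'(\psi)\mid \|\psi\|_{C^s}\leq1\}.\]
Let $\mathfrak F_s$ be the class of functionals $F$ on the probability measures on $B$ that are Lipschitz for this distance. The class $\mathfrak F_1$ consists of the functionals that are Lipschitz for the Wasserstein distance $W_1$. Locally Lipschitz functions of finitely many smooth moments, and energies $\iint k\,d\pi\,d\pi$ with smooth $k$, belong to every $\mathfrak F_s$.

Let $\Psi_s$ be the closure in $C(B)$ of the unit ball of $C^s$. It is compact, convex and symmetric. Write $\mathcal N(\Psi,\varepsilon)$ for the least size of an $\varepsilon$-net in $\Psi$ for the supremum norm. By \cite{KT},
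\begin{align}\label{eq entropy}
\log\mathcal N(\Psi_s,\varepsilon)\leq C\varepsilon^{-m/s}.
\end{align}

\subsection{The Markov case}\label{subsec markov}
We speak of the \emph{Markov case} when $\zeta$ is an independent exponential time with rate $\alpha>0$, the filtration is generated by $X_0$, $W$ and $\one_{\{\zeta\leq t\}}$, and $\Phi_t=\varphi(X_t)\one_{\{t<\zeta\}}$, where $g$ and $\varphi$ are bounded and continuous.

Up to the constant $\psi(0)$, problem \eqref{eq linear} is then the ordinary $\alpha$-discounted stopping problem with reward $g_\psi=g+\psi\circ\varphi-\psi(0)$. We use the standard facts about it (see \cite[Chapter I]{PS}). Its value function $V_\psi$ is continuous, and the first entry into the closed set
\[D_\psi=\{V_\psi=g_\psi\}\]
is optimal. A rule $\tau$ is optimal if and only if $V_\psi(X_t)\one_{\{t<\zeta\}}$ is a martingale up to $\tau$ and $X_\tau\in D_\psi$ on $\{\tau<\zeta\}$.

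Let $\nu_\tau=\p(X_\tau\in\cdot\,,\tau<\zeta)$ and let $U$ be the $\alpha$-resolvent of $X$. Rost's theorem \cite{Rost} states that
\begin{align}\label{eq rost}
\mathcal S:=\{\nu_\tau\mid\tau\in\T\}=\{\nu\geq0\mid\nu U\leq\mu U\}.
\end{align}
This set is tight because the path is bounded on $[0,\zeta]$. It is weakly closed because $U$ preserves bounded continuous functions. Hence it is weakly compact.

\subsection{The perturbation}
Fix a smooth function $b$ on $\R^d$, supported in $[-1,2]^d$, with $0\leq b\leq4^{-d}$ and $b=4^{-d}$ on $[0,1]^d$. For $j\geq1$ and $k\in\Z^d$ put
\[b_{jk}(y)=e^{-|y|^2}b(2^jy-k),\qquad Q_{jk}=2^{-j}\big(k+[0,1)^d\big).\]
Then $\sum_kb_{jk}\leq1$. On a separate probability space with measure $\Q$, let $\xi_{jk}$ be independent with density $\frac12e^{-|y|}$. Given \emph{amplitudes} $a_j>0$ with $\sum_jja_j<\infty$, define
\begin{align}\label{eq h}
h=\sum_{j\geq1}a_j\sum_{k\in\Z^d}\xi_{jk}b_{jk}.
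\end{align}
The function $h$ is drawn once and becomes part of the data. The expectation $\E$ never averages over it.

\begin{lemma}\label{lemma h}
$\Q$-almost surely $h$ is continuous and vanishes at infinity, and $h\in C^r$ for every integer $r$ with $\sum_jja_j2^{jr}<\infty$. The same holds for the H\"older spaces of non-integer order $r$.
\end{lemma}

\begin{proof}
The event $|\xi_{jk}|>(d+1)\big(j+\log(2+2^{-j}|k|)\big)$ has probability $e^{-(d+1)j}(2+2^{-j}|k|)^{-d-1}$, which is summable over $j$ and $k$. So only finitely many of these events occur. The factor $e^{-|y|^2}$ absorbs the logarithm. Hence the $j$th term of \eqref{eq h} vanishes at infinity and has $C^r$ norm $O(ja_j2^{jr})$. For non-integer $r$ this bound follows by interpolation.
\end{proof}

\section{Results}\label{sec results}

\subsection{Case (I): $d\geq m+2$}

\begin{theorem}\label{theo I}
Let $d\geq m+2$ and $s\geq1$. If $d=m+2$, assume that $s>2m$. There are amplitudes for which $h\in C^s$ almost surely and the following holds. For every $g$ and every $\eta>0$, with $\Q$-probability one, statements \emph{(A)--(C)} are true for the reward $g+\eta h$ in place of $g$.
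\begin{enumerate}[(A)]
\item The linear problem \eqref{eq linear} is determinate for every $\psi\in\bigcup_{M}M\Psi_s$.
\item For every $F\in\mathfrak F_s$, every optimal rule of \eqref{eq prob} solves one of these linear problems and is pure. If $F$ is concave, then \eqref{eq prob} is determinate.
\item In the Markov case, \eqref{eq prob} has an optimal rule for every $F\in\mathfrak F_s$, and every optimal rule is a hitting rule for one of the closed sets $D_\psi$. If $\mu$ has a density, it is the first entry time of $D_\psi$, capped at $\zeta$.
\end{enumerate}
Moreover, in the Markov case with a density, \emph{(A)--(C)} hold without perturbation for all $g$ in a dense $G_\delta$ subset of $C^s$.
\end{theorem}

The exceptional null set does not depend on $F$. Some perturbation is necessary, since for $g=0$ and $F=0$ every rule is optimal.

\subsection{Case (II): $d\leq m+1$}

\begin{theorem}\label{theo II}
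Consider the Markov case with $2\leq d\leq m+1$ and $s\geq2$. Assume that $\varphi$ is of class $C^s$ and that its Jacobian has rank at least $d-1$ at some point. Then there are a concave $F\in\mathfrak F_s$ and a non-empty open set $\mathcal O\subset C^s$ such that, for every $g\in\mathcal O$, problem \eqref{eq prob} has an optimal rule that is not pure, and no hitting rule is optimal.
\end{theorem}

Thus, for $d\geq2$, $s>2m$ and a $C^s$ observable that has full rank somewhere, hitting rules solve the typical problem if and only if $d\geq m+2$.

\subsection{Case (III): finitely many expectations and the variance}

\begin{theorem}\label{theo III}
Let $a_j=j^{-j}$, so that $h\in C^r$ for all $r$, and let $\eta>0$.
\begin{enumerate}[(A)]
\item Let $d\geq2$ and let $m$ be arbitrary. With $\Q$-probability one, statements \emph{(A)--(C)} of Theorem \ref{theo I} hold for the reward $g+\eta h$, for all linear functions $\psi$, and for all criteria $F(\pi_\tau)=f(\E\{\Phi_\tau\})$ with $f$ locally Lipschitz.
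\item Let $d\geq2$, let $\varphi_0\colon\R^d\to\R$ be bounded and continuous, and put $\varphi=\varphi_0+\eta h$. With $\Q$-probability one the problems
\begin{align}\label{eq quadratic}
V^c=\sup_{\tau\in\T}\E\{(\varphi(X_\tau)-c)^2\},\qquad c\in\R,
\end{align}
are all determinate. The variance problem $\sup_{\tau\in\T}\Var\{\varphi(X_\tau)\}$ then has an optimal rule and is determinate. Its optimal rules are pure and solve \eqref{eq quadratic} for the unique minimizer $c^*$ of $c\mapsto V^c$.
\item Let $X$ be a Brownian motion on the line started at $3/8$, and let $\zeta$ be its exit time from $(0,1)$. For every continuous $\varphi$ that is uniformly close enough to $\cos2\pi y$, no hitting rule maximizes $\Var\{\varphi(X_\tau)\}$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{theo I} (Case (I))}\label{sec proof}

\subsection{Preliminaries I --- reduction to linear problems}

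Suppose that $\sigma$ and $\tau$ both maximize $\E\{Y_\rho\}$ over $\rho\in\T$, where $Y$ is bounded and progressively measurable. Let $\Gamma$ be an event determined at time $\sigma\wedge\tau$. Then
\begin{align}\label{eq switch}
\sigma\one_\Gamma+\tau\one_{\Gamma^c}\quad\text{is also a maximizer.}
\end{align}
Indeed, this rule and $\tau\one_\Gamma+\sigma\one_{\Gamma^c}$ have values that add up to twice the maximum. In particular $\sigma\wedge\tau$ and $\sigma\vee\tau$ are maximizers, so determinacy needs to be checked only for pairs $\sigma\leq\tau$.

\begin{proposition}\label{prop reduction}
Let $\Psi\subset C(B)$ be compact, convex and symmetric. Assume that \eqref{eq linear} is determinate for all $\psi\in\Psi$, and that
\[|F(\pi)-F(\pi')|\leq\max_{\psi\in\Psi}\big(\pi(\psi)-\pi'(\psi)\big)\qquad\text{for all }\pi,\pi'.\]
Then the conclusions \emph{(B)} and \emph{(C)} of Theorem \ref{theo I} hold for $g$ and $F$, with multipliers in $\Psi$.
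\end{proposition}

\begin{proof}
1. Let $\tau^*$ be optimal for \eqref{eq prob}, and let $L(\tau,\psi)$ be the expectation in \eqref{eq linear}. For every rule $\tau$,
\[\min_{\psi\in\Psi}\big(\pi_\tau(\psi)-\pi_{\tau^*}(\psi)\big)\leq F(\pi_\tau)-F(\pi_{\tau^*}),\]
and hence $\min_{\psi}\big(L(\tau,\psi)-L(\tau^*,\psi)\big)\leq0$. This difference is affine and continuous in $\psi$, and affine under mixtures of $\tau$. As $\Psi$ is compact, Fan's minimax theorem \cite{Fan} allows us to exchange $\sup_\tau$ and $\min_\psi$. So $\tau^*$ solves \eqref{eq linear} for some $\psi\in\Psi$.

2. Almost every section $\tau^*(\cdot,u)$ solves the same linear problem, and therefore agrees with $\tau^*$. If $\mu$ has a density, this shows that $\tau^*$ is pure. If $\mu=\delta_x$, each section is a.s.\ zero or a.s.\ positive. Unless $\tau^*=0$, some optimal section is positive, and it equals $\tau^*$ on $\{\tau^*>0\}$.

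If $F$ is concave, the even mixture of two optimal rules is optimal. It is then pure, so the two rules agree.

3. In the Markov case $\pi_\tau=\varphi_*\nu_\tau+(1-\nu_\tau(\R^d))\delta_0$. The criterion is thus a continuous function on the compact set $\mathcal S$, and an optimal rule exists.

Let $\tau^*$ and $\psi$ be as in Step 1. For $\varepsilon>0$ the rule $\tau^*\wedge\inf\{t\geq\varepsilon\mid X_t\in D_\psi\}$ solves \eqref{eq linear}, by the martingale criterion of Subsection \ref{subsec markov}. It is positive on $\{\tau^*>0\}$, so it equals $\tau^*$ there. Thus $X$ does not visit $D_\psi$ during $(0,\tau^*)$, while $X_{\tau^*}\in D_\psi$ unless $\tau^*=\zeta$. This means that $\tau^*$ is a hitting rule for $D_\psi$. If $\mu$ has a density, determinacy identifies $\tau^*$ with the capped entry time.
\end{proof}

\subsection{Preliminaries II --- stopped laws and convex functions}

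For a compact set $K\subset\R^d$ and a rule $\tau$, put
\[I_j(K)=\{k\mid Q_{jk}\cap K\neq\emptyset\},\qquad q_j(\tau,K)=\sum_{k\in I_j(K)}\big(\E\{b_{jk}(X_\tau)\}\big)^2 .\]
If the stopped law is spread evenly over $N$ cubes, then $q_j$ is of order $1/N$. The main argument uses only the following two properties of $X$.

\begin{assumption}\label{assumption}
There are $\gamma\geq0$ and an open set $O\subset\R^d$ such that
\begin{enumerate}[(i)]
\item $\sum_j2^{j\gamma}q_j(\tau,K)<\infty$ for every rule $\tau$ and every compact $K\subset O$;
\item $X_\sigma\neq X_\tau$ a.s.\ on $\{\sigma<\tau\}$, for all rules $\sigma$ and $\tau$.
\end{enumerate}
\end{assumption}

\begin{lemma}\label{lemma energy}
For $d\geq2$, the diffusion of Agreement \ref{def X} satisfies Assumption \ref{assumption} with $\gamma=d-2$. One can take $O=\R^d$ if $\mu$ has a density, and $O=\R^d\setminus\{x\}$ if $\mu=\delta_x$.
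\end{lemma}

\begin{proof}
By \cite{Aronson}, the transition density satisfies, for $t\leq1$,
\begin{align}\label{eq aronson}
C^{-1}t^{-d/2}e^{-C|z-y|^2/t}\leq p_t(z,y)\leq Ct^{-d/2}e^{-|z-y|^2/(Ct)}.
\end{align}
Let $G=\int_0^1p_t\,dt$ and let $\nu$ be the law of $X_\tau$. For Borel $f\geq0$,
\[\E\int_0^1f(X_{\tau+t})\,dt\leq\E\int_0^1f(X_t)\,dt+\int_0^\infty\E\{f(X_{t+1});t<\zeta\}\,dt.\]
The last term is at most $C\E\{\zeta\}\int f$, by the Markov property at $t$. So for almost every $y$,
\begin{align}\label{eq potential}
\int G(z,y)\,\nu(dz)\leq\int G(z,y)\,\mu(dz)+C\E\{\zeta\}.
\end{align}
The right side is locally bounded on $O$.

Put $r_j=4\sqrt d\,2^{-j}$. Integrating the lower bound in \eqref{eq aronson} over the intervals $[4^{-j},4^{1-j}]$ gives $G(z,y)\geq c\sum_j2^{j(d-2)}\one_{\{|z-y|<r_j\}}$. Hence the function
\[y\mapsto\sum_j2^{j(d-2)}\nu\{z\mid|z-y|<r_j\}\]
is locally essentially bounded on $O$. It is lower semicontinuous, so it is locally bounded on $O$. Let $K'\subset O$ be a compact neighbourhood of $K$. For large $j$,
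\[\sum_{k\in I_j(K)}b_{jk}(y)b_{jk}(z)\leq\one_{K'}(y)\one_{\{|z-y|<r_j\}}.\]
Integrating against $\nu\otimes\nu$ and summing proves (i).

By (i), a stopped law has no atom in $O$. Applied with constant horizons, this shows that the diffusion started at $y$ a.s.\ never hits a given $z\neq y$. By the Markov property at small positive times it does not return to $y$ either. The strong Markov property at $\sigma$ gives (ii).
\end{proof}

Smoothing a convex function at scale $\delta$ raises it by an amount of order $\delta$ at a kink, and of order $\delta^2$ at a point of smoothness. The next lemma bounds the probability of the first alternative. The dimension $n$ does not appear in the bound.

\begin{lemma}\label{lemma kink}
Let $v\colon\R^n\to\R$ be convex, and assume that for some $q>0$
\[|v(z)-v(z')|\leq\min\big\{\|z-z'\|_\infty,\ \sqrt q\,\|z-z'\|_2\big\}.\]
For $\delta>0$ let $v_\delta(z)=\mathbf E\,v(z+\delta N)$, where $\mathbf E$ averages over a standard Gaussian vector $N$. If $\xi$ has density $\varpi(z)=2^{-n}e^{-\|z\|_1}$ under $\Q$, then
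\[\Q\big(v_\delta(\xi)-v(\xi)\geq2\delta^2\big)\leq e^{-\delta^2/(2q)}.\]
\end{lemma}

\begin{proof}
Almost everywhere $\|\nabla v\|_1\leq1$ and $\|\nabla v\|_2^2\leq q$. The function $v_\delta$ is smooth and convex, and $\|\nabla v_\delta\|_1\leq1$. The matrix $A(z)=\delta D^2v_\delta(z)$ is positive semidefinite, and differentiating the Gaussian density gives
\[A_{il}(z)=\mathbf E\{\partial_iv(z+\delta N)N_l\}.\]
The $N_l$ are orthonormal, so Bessel's inequality gives $\sum_{i,l}A_{il}^2\leq q$. By convexity,
\[\tr A(z)=\mathbf E\{N\cdot\nabla v(z+\delta N)\}\geq\frac{v_\delta(z)-v(z)}{\delta}.\]
Let $\lambda>0$. Since $\log(1+y)\geq y-y^2/2$ for $y\geq0$, on the event in question we have
\begin{align}\label{eq det lower}
\log\det(I+\lambda A(\xi))\geq2\lambda\delta-\lambda^2q/2.
\end{align}

The map $T(z)=z+\lambda\delta\nabla v_\delta(z)$ is the gradient of a strictly convex function, so it is injective. Its Jacobian determinant is $\det(I+\lambda A)$, and $\varpi(T(z))\geq e^{-\lambda\delta}\varpi(z)$. Therefore
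\[1\geq\int\varpi(T(z))\det(I+\lambda A(z))\,dz\geq e^{-\lambda\delta}\int\det(I+\lambda A(z))\,\varpi(z)\,dz.\]
By Markov's inequality and \eqref{eq det lower}, the probability is at most $\exp(-\lambda\delta+\lambda^2q/2)$. Take $\lambda=\delta/q$.
\end{proof}

\subsection{Excluding ties and proving the main theorem}

By a \emph{payoff} we mean a map $R_t(\omega,y)$ that is progressively measurable in $(t,\omega)$, convex and $1$-Lipschitz in $y\in\R$, and bounded at $y=0$. Its right derivative in $y$ is $R'_t(y)$. Distances between payoffs are measured in the supremum norm. Case (I) needs only payoffs that are affine in $y$. Convex ones are needed for the variance.

\begin{theorem}\label{theo ties}
Let $X$ be any continuous adapted process in $\R^d$ that satisfies Assumption \ref{assumption}. Let $\mathcal R$ be a totally bounded family of payoffs such that
\begin{align}\label{eq series}
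\sum_{j\geq1}\frac{2^{j\gamma}}{j+\log\mathcal N(\mathcal R,\varepsilon a_j)}=\infty\qquad\text{for every }\varepsilon>0.
\end{align}
Then the following holds with $\Q$-probability one. If $R\in\mathcal R$, and $\sigma\leq\tau$ both maximize $\E\{R_\rho(h(X_\rho))\}$ over $\rho\in\T$, then
\[\p\big(\sigma<\tau,\ X_\sigma\in O,\ R'_\sigma(h(X_\sigma))\neq0\big)=0.\]
\end{theorem}

\begin{proof}
1. \emph{The null set.} Fix a non-empty compact $K\subset O$ and $\delta>0$. Write $I_j=I_j(K)$ and
\[L_j=j+\log\mathcal N(\mathcal R,\delta^2a_j),\qquad \T_j=\Big\{\rho\in\T\Bigm|q_j(\rho,K)\leq\frac{\delta^2}{2L_j}\Big\}.\]
Choose a $\delta^2a_j$-net $\mathcal R_j$ in $\mathcal R$ of least size. None of these objects depends on $h$.

For $z\in\R^{I_j}$, let $h^z$ be the series \eqref{eq h} with the block $\xi^j=(\xi_{jk})_{k\in I_j}$ replaced by $z$. If $\T_j\neq\emptyset$, define for $\tilde R\in\mathcal R_j$
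\begin{align}\label{eq v}
v(z)=a_j^{-1}\sup_{\rho\in\T_j}\E\big\{\tilde R_\rho(h^z(X_\rho))\big\}.
\end{align}
This function is convex, and
\[|v(z)-v(z')|\leq\sup_{\rho\in\T_j}\sum_{k\in I_j}|z_k-z'_k|\,\E\{b_{jk}(X_\rho)\}.\]
So it satisfies the hypothesis of Lemma \ref{lemma kink} with $q=\delta^2/(2L_j)$. It depends only on the coefficients outside the block, and it does so measurably, being continuous in $h^z$ for the supremum norm. Conditioning on those coefficients, we find that
\begin{align}\label{eq good}
v_\delta(\xi^j)-v(\xi^j)<2\delta^2
\end{align}
fails with probability at most $e^{-L_j}$. It fails for some $\tilde R\in\mathcal R_j$ with probability at most $e^{-j}$.

By the Borel--Cantelli lemma, almost surely \eqref{eq good} holds for all large $j$ with $\T_j\neq\emptyset$ and all $\tilde R\in\mathcal R_j$. We fix a realization for which this is true for every rational $\delta>0$ and every $K$ in a sequence of compact sets exhausting $O$.

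2. \emph{One tie produces many optimal rules.} Let $R,\sigma,\tau$ be as in the statement and put $Z_t=R'_t(h(X_t))$, so that $|Z|\leq1$. Suppose that the conclusion fails. Then there are a set $K$ in our sequence and a choice of sign such that $\{\sigma<\tau,X_\sigma\in K,\pm Z_\sigma>0\}$ has positive probability. By \eqref{eq switch} we may replace $\sigma$ by $\tau$ off this event. After this, $X_\sigma\in K$ and $Z_\sigma$ has a constant non-zero sign on $\{\sigma<\tau\}$. Thus
\[\theta:=4^{-d}\big|\E\{Z_\sigma e^{-|X_\sigma|^2};\sigma<\tau\}\big|>0.\]
Choose a rational $\delta$ with $0<11\delta<\theta$.

For $S\subset I_j$, let $\rho_S$ equal $\sigma$ if $X_\sigma\in\bigcup_{k\in S}Q_{jk}$, and $\tau$ otherwise. Every $\rho_S$ is a maximizer by \eqref{eq switch}, and
\[q_j(\rho_S,K)\leq2q_j(\sigma,K)+2q_j(\tau,K).\]
The right side is at most $\delta^2/(2L_j)$ for infinitely many $j$. Otherwise Assumption \ref{assumption}(i) would give $\sum_j2^{j\gamma}/L_j<\infty$, contrary to \eqref{eq series}. For these $j$, all the rules $\rho_S$ belong to $\T_j$.

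3. \emph{These rules produce a kink.} Take such a $j$, large enough for \eqref{eq good}. Choose $\tilde R\in\mathcal R_j$ within $\delta^2a_j$ of $R$, and let $v$ be as in \eqref{eq v}. Write the maximal value for $R$ as $a_jv^*$. Then $v(\xi^j)\leq v^*+\delta^2$.

Define $p_S\in\R^{I_j}$ by $p_S(l)=\E\{Z_{\rho_S}b_{jl}(X_{\rho_S})\}$. Since $R$ is convex in $y$, for every $N\in\R^{I_j}$ we have
\[v(\xi^j+\delta N)\geq v^*-\delta^2+\delta\max_{S\subset I_j}N\cdot p_S.\]
Moreover $p_S=p_\emptyset+\sum_{k\in S}w_k$, where
\[w_k(l)=\E\big\{Z_\sigma b_{jl}(X_\sigma)-Z_\tau b_{jl}(X_\tau);\ \sigma<\tau,\ X_\sigma\in Q_{jk}\big\}.\]
Hence $\max_SN\cdot p_S=N\cdot p_\emptyset+\sum_k(N\cdot w_k)^+$. Averaging over a standard Gaussian $N$ gives
\[v_\delta(\xi^j)-v(\xi^j)\geq-2\delta^2+\frac{\delta}{\sqrt{2\pi}}\sum_{k\in I_j}\|w_k\|_2 .\]
With \eqref{eq good} we obtain $\sum_k\|w_k\|_2\leq4\sqrt{2\pi}\,\delta\leq11\delta$.

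On the other hand, $b_{jk}(y)=4^{-d}e^{-|y|^2}$ on $Q_{jk}$, and the support of $b_{jk}$ has diameter at most $3\sqrt d\,2^{-j}$. Therefore
\[\sum_k\|w_k\|_2\geq\Big|\sum_kw_k(k)\Big|\geq\theta-\p\big(\sigma<\tau,\ |X_\tau-X_\sigma|\leq3\sqrt d\,2^{-j}\big).\]
The last probability tends to zero by Assumption \ref{assumption}(ii). Letting $j\to\infty$ along our subsequence gives $\theta\leq11\delta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo I}]
Take $a_j=2^{-js}j^{-\kappa}$, where $\kappa=s/m$ if $d=m+2$ and $\kappa=3$ otherwise. As $\kappa>2$, Lemma \ref{lemma h} gives $h\in C^s$. The factor $\eta$ only rescales the amplitudes and does not affect \eqref{eq series}.

For $M\in\N$, let $\mathcal R$ consist of the payoffs
\begin{align}\label{eq payoffs}
R_t(y)=(g(X_t)+y)\one_{\{t<\zeta\}}+\psi(\Phi_t),\qquad\psi\in M\Psi_s.
\end{align}
By \eqref{eq entropy}, $\log\mathcal N(\mathcal R,\varepsilon a_j)=O(2^{jm}j^{\kappa m/s})$. With $\gamma=d-2$, the terms in \eqref{eq series} tend to infinity if $d>m+2$, and are at least a constant times $1/j$ if $d=m+2$. So Theorem \ref{theo ties} applies, by Lemma \ref{lemma energy}.

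On $\{\sigma<\tau\}$ we have $\sigma<\zeta$, and so $R'_\sigma=1$. If $\mu$ has a density, then $O=\R^d$. If $\mu=\delta_x$, then $X_\sigma\in O$ a.s.\ on $\{\sigma>0\}$, by Assumption \ref{assumption}(ii). In both cases $\sigma$ and $\tau$ agree. Taking all $M\in\N$ proves (A), and Proposition \ref{prop reduction} gives (B) and (C).

For the last assertion, fix a metric for the weak topology on $\mathcal S$. Let $\mathcal O_{M,n}$ be the set of $g\in C^s$ such that, for every $\psi\in M\Psi_s$, the maximizers of $\nu(g_\psi)$ over $\mathcal S$ form a set of diameter less than $1/n$. Its complement is closed, because $\mathcal S$ and $M\Psi_s$ are compact and limits of maximizers are maximizers. It is dense by (A). Hence $\bigcap_{M,n}\mathcal O_{M,n}$ is a dense $G_\delta$.

For $g$ in this set, optimal rules $\sigma\leq\tau$ of a linear problem satisfy $\nu_\sigma=\nu_\tau$. Since $1-\nu_\tau(\R^d)=\p(\tau=\zeta)=\alpha\E\{\tau\}$, they have the same mean and are therefore equal. So (A) holds, and (B) and (C) follow as before.
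\end{proof}

\subsection{On optimality}
As in \cite{GM}, optimality is static: the rule is chosen at time zero, and the multiplier depends on the initial law. Our results show that this time-inconsistency does not by itself call for randomization. They make no claim about the equilibrium notion of \cite{CL}.

Two questions remain open. We do not know whether Theorem \ref{theo I} holds for $d=m+2$ and $s\leq2m$. Proposition \ref{prop rough} below covers this range with an arbitrarily small loss of smoothness. We also do not know whether, for $d\geq m+2$, a $C^\infty$ perturbation can serve all of $\mathfrak F_s$.

\section{Proofs of Cases (II) and (III)}\label{sec II III}

\subsection{Proof of Theorem \ref{theo II} --- Case (II)}
The multiplier will be a function of $d-1$ variables, and this is enough to maintain a tie along a hypersurface.

1. \emph{Coordinates and rewards.} Choose $d-1$ components of $\varphi$, forming a map $w=P\circ\varphi$ with $P$ a coordinate projection, that has rank $d-1$ at a point $z_0$. Moving $z_0$ slightly, we may assume that $w_0:=w(z_0)\neq0$ and that $z_0$ is not an atom of $\mu$. Complete $w$ by an affine function $y$ with $y(z_0)=0$ to a $C^s$ chart $(w,y)$ near $z_0$.

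Let $B_r$ be the open ball of radius $r$ about $w_0$ in $\R^{d-1}$. Fix $\delta>0$ so small that $0\notin\overline B_{3\delta}$, and that $\overline B_{3\delta}\times[-3\delta,3\delta]$ corresponds to a compact part of the chart containing no atom of $\mu$. Let $\Delta\subset\R^d$ be the set corresponding to $B_{2\delta}\times(-2\delta,2\delta)$. Using a cut-off function, choose $g_0\in C^s$ with
\[g_0=-|w-w_0|^2-y^2\quad\text{on }\Delta,\qquad g_0\leq-\delta^2\quad\text{off }\Delta.\]

Let $\mathcal O$ be a small open ball about $g_0$ in $C^s$, and let $g\in\mathcal O$. In the chart, $\partial_y^2g\leq-1$ on $\Delta$. For $w\in B_{2\delta}$, the function $g(w,\cdot)$ has a unique maximum point $y_g(w)$ in $(-2\delta,2\delta)$. Call the maximal value $\hat g(w)$. It is uniformly close to $-|w-w_0|^2$. By the implicit function theorem $y_g$ is bounded in $C^{s-1}$, uniformly in $g$. Since $\nabla\hat g(w)=\partial_wg(w,y_g(w))$, the function $\hat g$ is uniformly bounded in $C^s$.

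Let $0\leq\chi\leq1$ be smooth, equal to $1$ on $B_{\delta/4}$ and supported in $B_{\delta/2}$. Put $\psi_g=-\chi\hat g$, and fix $M>\sup_{g\in\mathcal O}\|\psi_g\|_{C^s}$. On $\Delta$ we have
\[g+\psi_g\circ w\leq(1-\chi(w))\hat g(w)\leq0,\]
because $\hat g<0$ off $B_{\delta/4}$. Off $\Delta$ we have $g+\psi_g\circ w<0$, because $\psi_g\leq\delta^2/3$ and $g\leq-\delta^2/2$ there when $\mathcal O$ is small. The zeros of $g+\psi_g\circ w$ with $w\in B_{\delta/4}$ therefore form exactly the hypersurface
\[S_g=\{(w,y_g(w))\mid w\in B_{\delta/4}\}\subset\Delta.\]

2. \emph{A stopped law on $S_g$.} Let $\ell$ be the uniform probability on $B_{\delta/4}$, and $\lambda_g$ its lift to $S_g$. We claim that $\lambda_gU\leq C\mu U$, with $C$ independent of $g$. Choose a ball $B'\supset\overline\Delta$ with $\mu(B')>0$, and let $B''$ be the concentric ball of twice the radius.

If $f\geq0$ is bounded and vanishes on $B''$, then $Uf$ is a non-negative solution of $\mathcal Lu=\alpha u$ in $B''$, where $\mathcal L$ is the generator. Harnack's inequality \cite[Section 8.8]{GT} gives $\sup_{B'}Uf\leq C\inf_{B'}Uf$. This proves the claim off $B''$.

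On $B''$ the density of $\mu U$ is bounded below, by \eqref{eq aronson}. The same estimate bounds the resolvent density by $C(1+|z-z'|^{3/2-d})$, and $\lambda_g$ gives mass at most $Cr^{d-1}$ to any ball of radius $r$. So the density of $\lambda_gU$ is bounded above, uniformly in $g$, and the claim follows.

By \eqref{eq rost} there is $\varepsilon\in(0,\frac12)$ such that, for every $g\in\mathcal O$, some rule $\sigma_g$ has $\nu_{\sigma_g}=2\varepsilon\lambda_g$. Since $\mu(S_g)=0$, this rule is a.s.\ positive. The even mixture of $\sigma_g$ and $\zeta$ has stopped law $\varepsilon\lambda_g$ and is not pure.

3. \emph{The criterion.} Put $\pi_0=\varepsilon\ell+(1-\varepsilon)\delta_0$ and
\[F(\pi)=-M\|P_*\pi-\pi_0\|_s.\]
This is a concave member of $\mathfrak F_s$ that does not depend on $g$. Since $\psi_g(0)=0$, the value of a rule $\tau$ in \eqref{eq prob} equals
\[-\pi_0(\psi_g)+\nu_\tau(g+\psi_g\circ w)-\Big((P_*\pi_\tau-\pi_0)(\psi_g)+M\|P_*\pi_\tau-\pi_0\|_s\Big).\]
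This is at most $-\pi_0(\psi_g)$. Equality holds if and only if $P_*\pi_\tau=\pi_0$ and $\nu_\tau$ is carried by the zeros of $g+\psi_g\circ w$. By Step 1 this means $\nu_\tau=\varepsilon\lambda_g$. In particular the mixture of Step 2 is optimal.

Suppose that an optimal rule $\tau$ is a hitting rule for $A$. As $\mu(S_g)=0$, we have $\tau>0$ a.s., and so $\tau=T_A\wedge\zeta$. The position $X_{T_A}$ a.s.\ belongs to $A$ or is regular for $A$ \cite[I.11.4]{BG}. Thus $\lambda_g$ is carried by such points. By the strong Markov property, $T_A\leq\sigma_g$ on $\{\sigma_g<\zeta\}$. This gives $\varepsilon=\p(T_A<\zeta)\geq2\varepsilon$, which is impossible. \qed

\subsection{Proof of Theorem \ref{theo III} --- Case (III)}
Suppose that $\mathcal R$ is a Lipschitz image of a bounded subset of a Euclidean space. For $a_j=j^{-j}$ we have $\log\mathcal N(\mathcal R,\varepsilon a_j)=O(j\log j)$. Since $\sum_{j\geq2}1/(j\log j)=\infty$, condition \eqref{eq series} holds for every $\gamma\geq0$.

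(A) Apply Theorem \ref{theo ties} to the payoffs \eqref{eq payoffs}, with $\psi$ ranging over the linear functions of norm at most $M$. Conclude by Proposition \ref{prop reduction}, as in Case (I).

(B) For $M\in\N$, let $H_M(y)=y^2$ if $|y|\leq M$ and $H_M(y)=2M|y|-M^2$ otherwise. Apply Theorem \ref{theo ties}, for each $M$, to the perturbation $\eta h$ and the payoffs
\[R_t(y)=\frac1{2M}H_M\big(\varphi_0(X_t)+y-c\big),\qquad|c|\leq M.\]
Given $c$, take $M>\|\varphi\|_\infty+|c|$. We find that maximizers $\sigma\leq\tau$ of \eqref{eq quadratic} agree off the event $\Gamma=\{\sigma<\tau,\ \varphi(X_\sigma)=c\}$.

We show that $\Gamma$ is null. For $y\neq z$ some $b_{jk}$ is positive at $y$ and zero at $z$, so $\Q(\varphi(y)=\varphi(z))=0$. By Fubini's theorem, $\Q$-almost surely every level set of $\varphi$ is Lebesgue null. Since $X_t$ has a density, the set $\{t\mid\varphi(X_t)=c\}$ is then $\p$-a.s.\ Lebesgue null. On $\Gamma$ the rule $\sigma$ earns nothing, and replacing it there by $(\sigma+t)\wedge\zeta$ cannot earn more. Using all rational $t$ and continuity, we get $\varphi(X)=c$ on $[\sigma,\zeta]$, a.s.\ on $\Gamma$. This interval has positive length, so $\p(\Gamma)=0$. Thus \eqref{eq quadratic} is determinate for all $c$.

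By \cite{BaxCha}, the randomized stopping times are compact in a topology that makes $\tau\mapsto\E\{Y_\tau\}$ continuous for each bounded process $Y$ with continuous paths on $[0,\infty]$. Taking $Y_t=\varphi(X_{t\wedge\zeta})$ and its square shows that the variance has a maximizer. Let $\tau^*$ be any maximizer and $c^*=\E\{\varphi(X_{\tau^*})\}$. Mix $\tau^*$ with another rule $\tau$, giving weight $p$ to $\tau$. The derivative of the variance at $p=0$ is
\[\E\{(\varphi(X_\tau)-c^*)^2\}-\E\{(\varphi(X_{\tau^*})-c^*)^2\},\]
and it cannot be positive. So $\tau^*$ solves \eqref{eq quadratic} for $c^*$. Using $\tau^*$ for another $c$ gives $V^c\geq V^{c^*}+(c-c^*)^2$. Hence $c^*$ is the unique minimizer of $V^c$ and does not depend on $\tau^*$. All maximizers of the variance thus solve one determinate problem. They are pure by Step 2 of the proof of Proposition \ref{prop reduction}.

(C) First let $\varphi(y)=\cos2\pi y$. The variance is at most $1$, with equality exactly when $X_\tau$ has mass $\frac12$ at the point $\frac12$ and mass $\frac12$ on $\{0,1\}$. The process reaches $\frac12$ before $\zeta$ with probability $\frac34$. Stopping at the first visit with probability $\frac23$, and otherwise at $\zeta$, gives variance $1$.

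The law of $X_\tau$ under a hitting rule is a mixture of $\delta_{3/8}$ and the exit law of an interval $(a,b)$ with $0\leq a\leq\frac38\leq b\leq1$. These laws form a compact set. Those carried by $\{0,\frac12,1\}$ have mass $\frac34$ or $0$ at $\frac12$. So the variances of hitting rules are bounded away from $1$. The gap survives a small uniform change of $\varphi$, since such a change moves all variances by a uniformly small amount. \qed

\section{Special cases}\label{sec special}

\subsection{Less smooth criteria}
Smoothness of the perturbation can be traded against the dimension of the observable.

\begin{proposition}\label{prop rough}
Let $d\geq3$, and let $m,s\geq1$ be arbitrary. Statements \emph{(A)--(C)} of Theorem \ref{theo I} hold almost surely for $g+\eta h$ when $a_j=2^{-js(d-2)/m}$. This $h$ belongs to the H\"older spaces of all orders $r<s(d-2)/m$.
\end{proposition}

\begin{proof}
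For the payoffs \eqref{eq payoffs}, the bound \eqref{eq entropy} gives $\log\mathcal N(\mathcal R,\varepsilon a_j)=O(2^{j(d-2)})$. The terms of \eqref{eq series} are thus bounded below, and the proof of Theorem \ref{theo I} applies. The regularity follows from Lemma \ref{lemma h}.
\end{proof}

\subsection{Linear diffusions with time-dependent data}
The stable randomization in Theorem \ref{theo III}(C) also depends on time-homogeneity.

\begin{proposition}
Let $d=1$ and $\mu=\delta_x$, and construct $h$ on $\R^2$ with $a_j=j^{-j}$. Then Theorem \ref{theo III}\emph{(B)} holds with $\varphi(X_\tau)$ replaced by $\varphi_0(X_\tau)+\eta h(\tau,X_\tau)$.
\end{proposition}

\begin{proof}
We verify Assumption \ref{assumption} for the process $(t,X_t)$, with $O=(0,\infty)\times\R$ and $\gamma=0$. Part (ii) is trivial. Let $K\subset O$ be compact. For large $j$ and $k\in I_j(K)$, the function $b_{jk}$ is supported in a square $[t_0,t_0+r]\times[y,y+r]$, where $r=3\cdot2^{-j}$ and $t_0$ is bounded away from zero.

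Given that $(\tau,X_\tau)$ lies in this square, we have $|X_{t_0+r}-y|\leq C\sqrt r$ with probability at least $\frac12$. The density of $X_{t_0+r}$ is bounded, so the square has probability $O(\sqrt r)$. Since $\sum_kb_{jk}\leq1$, we get $q_j(\tau,K)=O(2^{-j/2})$, which proves (i).

The proof of Theorem \ref{theo III}(B) now applies. Its argument on level sets uses only that the expected occupation measure is absolutely continuous, and this is true for $(t,X_t)$ in $\R^2$.
\end{proof}

\section{Examples}\label{sec examples}

\subsection{Solution algorithm for the variance}
In the situation of Theorem \ref{theo III}(B), the variance problem is solved in two steps. First minimize the convex function $c\mapsto V^c$. Then take the optimal stopping time of \eqref{eq quadratic} at the minimizer $c^*$. If $\mu$ has a density, or if stopping at once is not optimal for $c^*$, this time is unique and maximizes the variance. The side condition $\E\{\varphi(X_\tau)\}=c^*$ of Pedersen's verification theorem \cite{Pedersen} then holds automatically. In the remaining case only the probability of stopping at time zero is left to choose, and it is chosen to meet that condition.

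\subsection{Rank-dependent utility}
Let $\zeta$ be a fixed maturity and let $\Phi_t\geq0$ be a bounded discounted payoff, such as that of an American put on a basket of assets. For a Lipschitz weighting function $w$ with $w(0)=0$, put
\[F(\pi)=\int_0^\infty w\big(\pi((y,\infty))\big)\,dy .\]
Then $|F(\pi)-F(\pi')|\leq\operatorname{Lip}(w)W_1(\pi,\pi')$, so $F\in\mathfrak F_1$ with $m=1$. For $d\geq4$, Theorem \ref{theo I} gives an arbitrarily small $C^1$ perturbation after which all optimal rules are pure, for every such $w$. For $d=3$, Proposition \ref{prop rough} gives the same with a perturbation that is H\"older continuous of every order below one.

\subsection{Timing games with many players}
Mean field games of optimal stopping can require mixed equilibria \cite{Bertucci}. Suppose that a representative player faces \eqref{eq linear}, with a function $\psi\in C^s$ that depends in an arbitrary way on the behaviour of the population. Under the hypotheses of Theorem \ref{theo I}, part (A) applies to every $\psi$ that the population can produce. Hence, after the perturbation, every best response and therefore every equilibrium is pure.

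\end{document}
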